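\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,enumitem}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PW}{\mathcal{P}_1}
\newcommand{\Eig}{\mathcal{E}}
\newcommand{\Op}{\mathcal{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Pih}{\frac{\pi}{2}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\RCD}{\mathrm{RCD}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Majorization by Hemispheres \& Ricci Curvature]{Majorization by Hemispheres in All Dimensions \& Lower Ricci Curvature Bounds}
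\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $L$-Lipschitz maps from the round sphere $S^n$ to a Banach space, or to a complete metric space with a conical geodesic bicombing, extend to $L$-Lipschitz maps on the hemisphere $H^{n+1}$. For $n=1$ this is a theorem of Creutz. The result remains true if $S^n$ is replaced by a closed manifold with $\Ric\geq n-1$, or by any $\RCD(N-1,N)$ space, and $H^{n+1}$ by the spherical cone over it. As an application we determine the closed connected subsets of spheres from which all Banach space valued Lipschitz maps extend with the same constant.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Two Lipschitz extension theorems}
Paul Creutz proved in \cite{Cre20} the following spherical counterpart of Reshetnyak's majorization theorem. If a metric space $X$ admits a contracting barycenter map, then every $L$-Lipschitz curve $S^1\to X$ extends to an $L$-Lipschitz map on the round hemisphere $H^2$. The admissible targets include all Banach spaces and, more generally, all complete metric spaces with a conical bicombing, see section~\ref{sec2.1}. Our first result removes the restriction on the dimension. Spheres and their subsets carry the angular metric unless stated otherwise.

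\begin{Thm}\label{thm:sphere}
Let $n\geq 1$ and let $X$ be a metric space admitting a contracting barycenter map. Then every $L$-Lipschitz map $\eta:S^n\to X$ has an $L$-Lipschitz extension $H^{n+1}\to X$, where $H^{n+1}$ is the round hemisphere bounded by $S^n$.
\end{Thm}

The symmetry of the sphere is not needed for this. A lower bound on Ricci curvature suffices. For a metric space $M$ of diameter at most $\pi$, the \emph{hemisphere over $M$} is the space $H(M)$ obtained from $[0,\Pih]\times M$ by collapsing $\{0\}\times M$ to a point, with the metric given by
\begin{equation}\label{eq:cone}
\cos d\big((r,x),(r',x')\big)=\cos r\cos r'+\sin r\sin r'\cos d(x,x').
\end{equation}
It is one half of the spherical suspension of $M$. We identify $M$ isometrically with $\{\Pih\}\times M$. In particular $H(S^n)=H^{n+1}$. The main result of this paper is the following.

\begin{Thm}\label{thm:main}
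Let $M$ be a closed connected Riemannian manifold of dimension $n\geq2$ with $\Ric\geq n-1$, or more generally an $\RCD(N-1,N)$ space with $1<N<\infty$. Let $X$ be a metric space admitting a contracting barycenter map. Then every $L$-Lipschitz map $\eta:M\to X$ has an $L$-Lipschitz extension $H(M)\to X$.
\end{Thm}

This covers all Alexandrov spaces of curvature $\geq1$ and finite dimension at least $2$. If $X$ is a Banach space, the extensions in both theorems depend linearly on $\eta$. The metric of $H^{n+1}$ cannot be decreased in Theorem~\ref{thm:sphere}, and the curvature bound in Theorem~\ref{thm:main} cannot be replaced by the diameter bound it implies, see section~\ref{sec3.2}.

For Hadamard targets, Theorem~\ref{thm:sphere} follows from the Kirszbraun theorem of Urs Lang and Viktor Schroeder \cite{LS97}. For Banach targets, the extension theorems of James Lee and Assaf Naor \cite{LN05}, of Shin-ichi Ohta \cite{Oht09} and of Giuliano Basso \cite{Bas23b} apply to much more general domains, but they increase the Lipschitz constant. The construction of \cite{Cre20} was studied further in \cite{Bas23a}, again on the circle. To our knowledge Theorem~\ref{thm:sphere} is new for every $n\geq2$, even for Banach targets.

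\subsection{Applications}
Call $A\subseteq S^k$ \emph{convex} if it contains the shortest arc between any two of its points which are not antipodal. Great subspheres are convex. They are not retracts of $S^k$ when their dimension is between $1$ and $k-1$. Nevertheless one has the following.

\begin{Thm}\label{thm:subsets}
For a nonempty closed connected set $A\subseteq S^k$, $k\geq2$, the following are equivalent.
\begin{enumerate}[label={\arabic*.}]
\item Every Lipschitz map from $A$ to a space admitting a contracting barycenter map extends to $S^k$ with the same Lipschitz constant.
\item Every Lipschitz map from $A$ to a Banach space extends to $S^k$ with the same Lipschitz constant.
\item $A$ is convex or contained in a great circle.
\end{enumerate}
\end{Thm}

A space $X$ is \emph{Lipschitz $n$-connected with constant $\lambda$} if for $j\leq n$ every $L$-Lipschitz map $S^j\to X$ extends to a $\lambda L$-Lipschitz map on the unit ball $B^{j+1}$. Here both sphere and ball carry the Euclidean distance. Basso showed in \cite{Bas23b} that Banach spaces, and more generally complete spaces with a conical bicombing, have this property for all $n$ with $\lambda=\sqrt3$. Theorem~\ref{thm:sphere} lowers the constant.

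\begin{Cor}\label{cor:connected}
A space admitting a contracting barycenter map is Lipschitz $n$-connected with constant $\Pih$ for every $n$. The constant $\Pih$ remains valid, and is optimal, if the Lipschitz constant on the sphere is measured in the angular metric.
\end{Cor}

The hemisphere theorem was used in \cite{Cre20} to fill curves of length $\ell$ by discs of area at most $\frac1{2\pi}\ell^2$. For spheres of higher dimension, Noa Vikman and Stefan Wenger \cite{VW26} recently proved an isoperimetric inequality of Euclidean type in spaces with a bounded bicombing. Under a curvature assumption on the sphere we obtain the constant of the hemisphere.

\begin{Cor}\label{cor:volume}
Let $g$ be a Riemannian metric on $S^n$, $n\geq 2$, with $\Ric\geq n-1$, and let $X$ admit a contracting barycenter map. Then every $1$-Lipschitz map $(S^n,g)\to X$ has a Lipschitz extension $f:B^{n+1}\to X$ such that for every volume functional $\mathcal V$
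\[
\mathcal V(f)\leq\frac{\vol(H^{n+1})}{\vol(S^n)}\,\vol(S^n,g).
\]
\end{Cor}

We do not claim optimality in Corollary~\ref{cor:volume} or in the first part of Corollary~\ref{cor:connected}.

\subsection{The proof}
As in \cite{Cre20}, an observation from \cite{Oht09} reduces the two extension theorems to the case of the Dirac embedding $\delta$ into Wasserstein $1$-space.

\begin{Pro}\label{pro:sphere}
For every $n\geq1$ the map $\delta:S^n\to\PW(S^n)$ extends to an isometric embedding $\iota:H^{n+1}\to\PW(S^n)$.
\end{Pro}

\begin{Pro}\label{pro:main}
If $M$ is an $\RCD(N-1,N)$ space with $1<N<\infty$, then $\delta:M\to\PW(M)$ extends to a $1$-Lipschitz map $\iota:H(M)\to\PW(M)$.
\end{Pro}

The proof in \cite{Cre20} relies on a formula for Wasserstein distances which is special to the circle. We instead regard $H^{n+1}$ as a subset of the upper half space model of hyperbolic $(n+2)$-space. Then $\iota(P)$ is the radial projection to $S^n$ of the harmonic measure seen from $P$. This gives a short and elementary proof of Proposition~\ref{pro:sphere}, also for $n=1$.

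With this choice the functions $F(P)=\int f\dd\iota(P)$ solve
\begin{equation}\label{eq:pde}
\operatorname{div}\big(h^{-n}\nabla F\big)=0
\end{equation}
on $H^{n+1}$, where $h=\cos r$ is the height. This is an extension problem of the kind studied by Caffarelli and Silvestre \cite{CS07}, and it makes sense on $H(M)$. To prove Proposition~\ref{pro:main} we solve it by separation of variables and show that $|\nabla F|$ obeys a maximum principle. In the smooth case the reason is the inequality $h\Ric+n\nabla^2h\geq0$ on $H(M)$, which is the condition $\mathrm{CD}(0,1)$ of William Wylie \cite{Wyl17} for the weight $h^{-n}$. The analytic input is the self-improvement of Bochner's inequality due to Dominique Bakry and Zhongmin Qian \cite{BQ00}.

\subsection{Outline of the paper}
Section~\ref{sec2} recalls Wasserstein space and barycenter maps and contains the reduction to the two propositions. In section~\ref{sec3} we prove Proposition~\ref{pro:sphere} and discuss optimality. Section~\ref{sec4}, which is independent of section~\ref{sec3}, contains the proof of Proposition~\ref{pro:main}. The applications are derived in section~\ref{sec5}.

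\section{Wasserstein space \& barycenter maps}\label{sec2}

\subsection{Definitions}\label{sec2.1}
Let $\PW(X)$ be the set of separably supported Borel probability measures on $X$ with finite first moment. The distance $d_W(\mu,\nu)$ is the infimum of $\int d(x,y)\dd K(x,y)$ over all couplings $K$ of $\mu$ and $\nu$. The map $\delta:X\to\PW(X)$, $x\mapsto\delta_x$, is an isometric embedding. If $X$ is compact, then so is $\PW(X)$, and Kantorovich--Rubinstein duality gives
\begin{equation}\label{eq:KR}
d_W(\mu,\nu)=\sup_{\Lip f\leq1}\Big(\int f\dd\mu-\int f\dd\nu\Big),
\end{equation}
see \cite[Chapters 5 and 6]{Vil09}.

A \emph{contracting barycenter map} is a $1$-Lipschitz map $b:\PW(X)\to X$ with $b\circ\delta=\mathrm{id}_X$. On a Banach space the Bochner integral is one. A \emph{conical bicombing} \cite{DL15} is a choice of constant speed shortest paths $\sigma_{x,y}:[0,1]\to X$ from $x$ to $y$ with $d(\sigma_{x,y}(t),\sigma_{x',y'}(t))\leq(1-t)d(x,x')+t\,d(y,y')$. A space with a contracting barycenter map has a conical bicombing, and the converse holds for complete spaces, see \cite{Bas18} and \cite[Theorem 2.4]{Cre20}. Every $\PW(M)$ with $M$ compact has a contracting barycenter map, given by averaging measures.

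\subsection{The reduction}
The following argument is that of \cite[Lemma 3.5]{Oht09} and \cite[Section 2.1]{Cre20}.

\begin{proof}[Propositions~\ref{pro:sphere} and \ref{pro:main} $\Rightarrow$ Theorems~\ref{thm:sphere} and \ref{thm:main}]
Pushing couplings forward shows that $\eta_*:\PW(M)\to\PW(X)$ is $L$-Lipschitz. So $b\circ\eta_*\circ\iota$ is $L$-Lipschitz, and it sends $x\in M$ to $b(\delta_{\eta(x)})=\eta(x)$.
\end{proof}

\section{Embedding $H^{n+1}$ into $\PW(S^n)$}\label{sec3}

\subsection{Proof of Proposition~\ref{pro:sphere}}
Write the points of $H^{n+1}$ as $P=(p,h)$ with $p\in\R^{n+1}$, $h\geq0$ and $|p|^2+h^2=1$. Let $Y$ be a random vector in $\R^{n+1}$ with density $c_n(1+|y|^2)^{-(n+1)}$. Set
\[
Z_P:=p+hY,\qquad \iota(P):=\text{the law of }Z_P/|Z_P|.
\]
Almost surely $Z_P\neq0$, and $\iota(P)=\delta_p$ if $h=0$. By dominated convergence $\iota$ is continuous. For $z,q\in\R^{n+1}$ we write $|z\wedge q|=(|z|^2|q|^2-\ip zq^2)^{1/2}$.

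\begin{Lem}\label{lem:explicit}
Let $P=(p,h)\in H^{n+1}$ with $h>0$.
\begin{enumerate}[label={\arabic*.}]
\item $Z_P$ and $Z_P/|Z_P|^2$ have the same law.
\item $\E|Z_P\wedge q|=\big(|q|^2-\ip pq^2\big)^{1/2}$ for all $q\in\R^{n+1}$.
\end{enumerate}
\end{Lem}

\begin{proof}
1. As $|p|^2+h^2=1$, the density of $Z_P$ is
\[
c_n\Big(\frac{h}{1-2\ip pz+|z|^2}\Big)^{n+1}.
\]
Replacing $z$ by $z/|z|^2$ multiplies it by $|z|^{2(n+1)}$. The absolute value of the Jacobian of this inversion is $|z|^{-2(n+1)}$.

2. We may assume $|q|=1$. Let $p'$ and $Y'$ be the orthogonal projections of $p$ and $Y$ to $q^\perp\cong\R^n$. Integrating out one variable shows that the density of $Y'$ is proportional to $(1+|y|^2)^{-n-1/2}$. In particular $\E|Y'|<\infty$. Inverse stereographic projection $\R^n\to S^n$, $y\mapsto\hat y$, satisfies
\[
|u-y|=\tfrac12\sqrt{1+|u|^2}\sqrt{1+|y|^2}\;|\hat u-\hat y|,\qquad
\mathrm d\mathcal H^n(\hat y)=2^n(1+|y|^2)^{-n}\dd y.
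\]
Hence $\E|u-Y'|$ is a constant multiple of $\sqrt{1+|u|^2}\int_{S^n}|\hat u-\hat y|\dd\mathcal H^n(\hat y)$. The last integral does not depend on $u$, so $\E|u-Y'|=C\sqrt{1+|u|^2}$. Letting $|u|\to\infty$ gives $C=1$. Taking $u=-p'/h$ we get
\[
\E|Z_P\wedge q|=\E|p'+hY'|=\sqrt{h^2+|p'|^2}=\sqrt{1-\ip pq^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:sphere}]
Let $P(t)=(p(t),h(t))$, $t\in[0,\ell]$, be a unit speed geodesic in the open hemisphere and set $Z(t):=Z_{P(t)}$. The curve $-p(t)/h(t)$ is a null set in $\R^{n+1}$. So almost surely $Z(t)\neq0$ for all $t$, and $Z/|Z|$ is a smooth curve in $S^n$. We have
\[
\dot Z=q+\frac{\dot h}{h}Z,\qquad\text{where }q:=\dot p-\frac{\dot h}{h}p
\]
is not random. Hence the speed of $Z/|Z|$ is
\[
\frac{|Z\wedge\dot Z|}{|Z|^2}=\Big|\frac{Z}{|Z|^2}\wedge q\Big|.
\]
By Lemma~\ref{lem:explicit} its expectation is $(|q|^2-\ip pq^2)^{1/2}$. Now $(q,0)=\dot P-\frac{\dot h}hP$, and $P,\dot P$ are orthonormal. Thus $|q|^2=1+\dot h^2/h^2$ and $\ip pq=-\dot h/h$, and the expected speed is $1$.

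By Tonelli's theorem the curve $Z/|Z|$ has expected length $\ell$. Its endpoints form a coupling of $\iota(P(0))$ and $\iota(P(\ell))$. So $\iota$ is $1$-Lipschitz on the open hemisphere, and by continuity on $H^{n+1}$.

Any two points $P,Q$ of the open hemisphere lie on a great semicircle in $H^{n+1}$ joining antipodal points $x,-x\in S^n$. If they occur in the order $x,P,Q,-x$, then
\[
\pi=d_W(\delta_x,\delta_{-x})\leq d(x,P)+d_W(\iota(P),\iota(Q))+d(Q,-x).
\]
Hence $d_W(\iota(P),\iota(Q))\geq d(P,Q)$, and $\iota$ is an isometric embedding.
\end{proof}

\subsection{Optimality}\label{sec3.2}
The last step of the proof applies to every $1$-Lipschitz extension of $\delta$. So if $d'\leq d$ is a metric on $H^{n+1}$ which agrees with $d$ on $S^n$ and for which Theorem~\ref{thm:sphere} holds, then $d'=d$.

Now let $M$ be the projective plane of constant curvature $\frac14$. Its diameter is $\pi$, and the mean distance from any point is $2\int_0^{\pi/2}t\sin t\dd t=2$. A $1$-Lipschitz extension $H(M)\to\PW(M)$ of $\delta$ would send the tip to a measure $\mu$ with $\int d(x,y)\dd\mu(y)\leq\Pih$ for all $x$. Averaging over $x$ would give $2\leq\Pih$. So Theorem~\ref{thm:main} fails for this $M$.

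\section{Mapping $H(M)$ into $\PW(M)$}\label{sec4}

\subsection{Analysis on $M$}
Throughout this section $(M,d,\m)$ is an $\RCD(N-1,N)$ space with $1<N<\infty$. As usual $\m$ has full support, and we assume that $M$ is not a point. Then $M$ is compact and geodesic, and its diameter is at most $\pi$ \cite{Stu06}. Let $\Delta$ be the Laplacian and $P_t$ the heat semigroup. An inequality $\Delta w\geq g$, with $w\in W^{1,2}$ and $g\in L^1$, means that
\[
-\int\ip{\nabla\varphi}{\nabla w}\dd\m\geq\int\varphi g\dd\m\qquad\text{for all }0\leq\varphi\in W^{1,2}\cap L^\infty.
\]
Besides the chain and Leibniz rules and the density of Lipschitz functions in $W^{1,2}$, we use the following facts. All of them are classical for manifolds.

\begin{enumerate}[label=(\alph*)]
\item The spectrum of $-\Delta$ is discrete, its kernel consists of the constants, and its first nonzero eigenvalue satisfies $\lambda_1\geq N$ \cite[Theorem 4.22]{EKS15}.
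\item For $t>0$ the operator $P_t$ is bounded from $L^2$ to the space of Lipschitz functions. For $g\in C(M)$ one has $P_tg\to g$ uniformly as $t\to0$. For Lipschitz $f$, the pointwise Lipschitz constant of $P_tf$ satisfies $(\lip P_tf)^2\leq P_t|\nabla f|^2$ everywhere. See \cite[Section 6]{AGS14} and the heat kernel bounds of \cite{JLZ16}.
\item If $\Delta f\in W^{1,2}\cap L^\infty$, then $|\nabla f|^2\in W^{1,2}\cap L^\infty$, its Laplacian is a signed Radon measure, and
\[
\tfrac12\Delta|\nabla f|^2\geq\ip{\nabla f}{\nabla\Delta f}+(N-1)|\nabla f|^2+\tfrac1N(\Delta f)^2.
\]
This is Bochner's inequality \cite{EKS15} in the form of \cite[Theorem 1.2]{ZZ16}.
\end{enumerate}

Let $\Eig$ be the space of finite linear combinations of eigenfunctions. By (b) its elements are Lipschitz.

\begin{Lem}\label{lem:approx}
Let $f:M\to\R$ be Lipschitz.
\begin{enumerate}[label={\arabic*.}]
\item $f$ is a uniform limit of functions $f_j\in\Eig$ with $\limsup_j\Lip f_j\leq\Lip f$.
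\item If $|\nabla f|\leq g$ almost everywhere with $g$ continuous, then $|(f\circ\gamma)'|\leq g\circ\gamma$ almost everywhere along each unit speed geodesic $\gamma$.
\end{enumerate}
\end{Lem}

\begin{proof}
Both parts follow from (b). For the first, $P_tf\to f$ uniformly, $\Lip P_tf\leq\Lip f$, and the eigenfunction expansion of $P_tf$ converges in the Lipschitz norm. For the second, let $t\to0$ in
\[
|P_tf(\gamma(t_2))-P_tf(\gamma(t_1))|\leq\int_{t_1}^{t_2}(P_tg^2)^{1/2}\circ\gamma.\qedhere
\]
\end{proof}

For $f\in\Eig$ set
\[
A_f:=\frac{\ip{\nabla f}{\nabla|\nabla f|^2}}{2|\nabla f|^2}\ \text{ where }|\nabla f|>0,\qquad A_f:=\frac{\Delta f}{N}\ \text{ elsewhere}.
\]
On a manifold, $A_f$ is the Hessian of $f$ in the direction of $\nabla f$. The next lemma is the inequality of Bakry and Qian \cite{BQ00}; for the nonsmooth setting see \cite{Sav14,ZZ16}. We include the short proof.

\begin{Lem}\label{lem:BQ}
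For $f\in\Eig$,
\[
\tfrac12\Delta|\nabla f|^2\geq\ip{\nabla f}{\nabla\Delta f}+(N-1)|\nabla f|^2+A_f^2+\frac{(\Delta f-A_f)^2}{N-1}.
\]
\end{Lem}

\begin{proof}
For $g$ as in (c), let $\gamma_2(g)$ be the density of the absolutely continuous part of $\frac12\Delta|\nabla g|^2$, minus $\ip{\nabla g}{\nabla\Delta g}+(N-1)|\nabla g|^2$. By (c), the singular part is nonnegative and $\gamma_2(g)\geq(\Delta g)^2/N$ almost everywhere.

Set $\Gamma:=|\nabla f|^2$. For $t,q\in\R$ let $g:=f+\frac t2(f-q)^2$ and $\psi:=1+t(f-q)$. Then $|\nabla g|^2=\psi^2\Gamma$ and $\Delta g=\psi\Delta f+t\Gamma\in W^{1,2}\cap L^\infty$. The Leibniz rule and (c) give
\[
\psi^2\gamma_2(f)+2t\psi A_f\Gamma+t^2\Gamma^2=\gamma_2(g)\geq\tfrac1N(\psi\Delta f+t\Gamma)^2.
\]
At almost every $x$ the inequality between the outer terms holds for all rational $t,q$, hence for all real ones. If $\Gamma(x)>0$, choose $q=f(x)$ and $t\Gamma=(\Delta f-NA_f)/(N-1)$. This gives
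\[
\gamma_2(f)\geq A_f^2+\frac{(\Delta f-A_f)^2}{N-1}.
\]
If $\Gamma(x)=0$, the right side is $(\Delta f)^2/N$, so the inequality holds there too. In particular the right side is integrable. The claim follows for Lipschitz test functions, and then for all test functions by density and truncation.
\end{proof}

\subsection{The extension operator}\label{sec4.2}
In this subsection and the next we assume that $\lambda_1>N$. For $r\in(0,\Pih)$ abbreviate
\[
s:=\sin r,\qquad\kappa:=\cot r,\qquad\tau:=\tan r,
\]
and denote derivatives in $r$ by subscripts. The symbols $\nabla$ and $\Delta$ always refer to $M$, with $r$ fixed. Set
\[
\Op w:=w_{rr}+N(\kappa+\tau)w_r+s^{-2}\Delta w,\qquad |Dw|^2:=w_r^2+s^{-2}|\nabla w|^2.
\]
For a manifold of dimension $N=n$, the equation $\Op F=0$ is \eqref{eq:pde}.

\begin{Lem}\label{lem:ode}
For $\lambda>N$ there is a smooth solution $u=u_\lambda$ of
\[
u''+N(\kappa+\tau)u'=\lambda s^{-2}u
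\]
on $(0,\Pih)$ such that $u$, $u'$ and $u/s$ extend continuously to $[0,\Pih]$ and vanish at $0$, while $u(\Pih)=1$ and $u'(\Pih)=0$.
\end{Lem}

\begin{proof}
Write $\lambda=\ell(\ell+N-1)$ with $\ell>1$. For $u=U(s)$ the equation reads
\[
s^2(1-s^2)U''+(Ns-s^3)U'=\lambda U.
\]
It is solved by the hypergeometric series $U(s)=\sum_{k\geq0}a_ks^{\ell+2k}$ with $a_0>0$ and
\[
\frac{a_{k+1}}{a_k}=\frac{(k+\frac\ell2)^2}{(k+1)(k+\ell+\frac{N+1}2)}=1-\frac{N+3}{2k}+O(k^{-2}).
\]
So $0<a_k=O(k^{-(N+3)/2})$. As $N>1$, we have $\sum ka_k<\infty$ and hence $U\in C^1[0,1]$. Choose $a_0$ such that $U(1)=1$. The claims follow from $\ell>1$ and $u'=U'(s)\cos r$.
\end{proof}

Set $u_0:=1$. For $f=\sum_\lambda f_\lambda\in\Eig$, where $\Delta f_\lambda=-\lambda f_\lambda$, define
\[
\Ext f(r,x):=\sum_\lambda u_\lambda(r)f_\lambda(x).
\]
Then $F=\Ext f$ is a continuous function on $H(M)$ which solves $\Op F=0$ and equals $f$ on $M$. Its value at the tip is the mean of $f$.

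Let $\mathcal W$ be the space of finite sums $\sum_i\alpha_i(r)\varphi_i(x)$ with $\alpha_i\in C[0,\Pih]\cap C^\infty(0,\Pih)$ and $\varphi_i\in W^{1,2}\cap L^\infty$. Clearly $F\in\mathcal W$. By Lemma~\ref{lem:ode}, (c) and polarization, also $v:=|DF|^2$ lies in $\mathcal W$, and
\begin{equation}\label{eq:bdry}
v(0,\cdot)=0,\qquad v(\tfrac\pi2,\cdot)=|\nabla f|^2.
\end{equation}
For $w\in\mathcal W$, an inequality involving $\Op w$ is meant weakly on $M$ for each fixed $r\in(0,\Pih)$.

\subsection{Two technical lemmas}
The following computation is the heart of the proof. Its first half is Bochner's inequality on the cone, compare \cite{Ket15}.

\begin{Lem}\label{lem:key}
Let $f\in\Eig$, $F=\Ext f$ and $v=|DF|^2$. Then $\Op v\geq-2\tau|Dv|$.
\end{Lem}

\begin{proof}
For each $r$, the function $F(r,\cdot)$ and its derivatives in $r$ lie in $\Eig$. Set
\[
p:=F_r,\quad \xi:=s^{-1}\nabla F,\quad\beta:=\xi_r,\quad A:=s^{-2}A_F,\quad B:=s^{-2}\Delta F.
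\]
Then $v=p^2+|\xi|^2$. Using $s^{-2}=1+\kappa^2=-\kappa_r$ we find
\[
s^{-1}\nabla p=\beta+\kappa\xi,\qquad\beta_r=s^{-1}\nabla p_r-2\kappa\beta+\xi.
\]
Differentiating in $r$ and applying Lemma~\ref{lem:BQ} gives
\begin{align}
\tfrac12v_r&=pp_r+\ip\xi\beta,\label{eq:v1}\\
\tfrac12v_{rr}&=p_r^2+pp_{rr}+|\beta|^2+s^{-1}\ip\xi{\nabla p_r}-2\kappa\ip\xi\beta+|\xi|^2,\label{eq:v2}\\
\tfrac12s^{-2}\Delta v&\geq s^{-2}p\Delta p+|\beta+\kappa\xi|^2+s^{-1}\ip\xi{\nabla B}\label{eq:v3}\\
&\qquad+(N-1)(1+\kappa^2)|\xi|^2+A^2+\frac{(B-A)^2}{N-1}.\notag
\end{align}
Let $T:=p_r+N\kappa p+B$ and $R:=pT_r+s^{-1}\ip\xi{\nabla T}$. Since $B_r=s^{-2}\Delta p-2\kappa B$,
\begin{align*}
R={}&pp_{rr}+N\kappa pp_r-N(1+\kappa^2)p^2+s^{-2}p\Delta p-2\kappa pB\\
&+s^{-1}\ip\xi{\nabla p_r+\nabla B}+N\kappa\ip\xi\beta+N\kappa^2|\xi|^2.
\end{align*}
Add $N\kappa$ times \eqref{eq:v1} to \eqref{eq:v2} and \eqref{eq:v3}, and subtract $R$. With $a:=A+\kappa p$ the result is
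\begin{equation}\label{eq:conebochner}
\begin{split}
&\tfrac12\big(v_{rr}+N\kappa v_r+s^{-2}\Delta v\big)-R\\
&\qquad\geq Nv+p_r^2+2|\beta|^2+N\kappa^2p^2+2\kappa pB+A^2+\frac{(B-A)^2}{N-1}\\
&\qquad=Nv+p_r^2+2|\beta|^2+a^2+\frac{(T-p_r-a)^2}{N-1}.
\end{split}
\end{equation}
The equation $\Op F=0$ says that $T=-N\tau p$. As $\tau_r=1+\tau^2$ and $\tau\kappa=1$, this gives
\[
R=-N(1+\tau^2)p^2-N\tau pp_r-N\tau\ip\xi{\beta+\kappa\xi}=-Nv-\frac{T^2}N-\frac{N\tau}2v_r.
\]
Inserting this in \eqref{eq:conebochner} we obtain
\begin{equation}\label{eq:Lv}
\tfrac12\Op v\geq p_r^2+2|\beta|^2+a^2+\frac{(T-p_r-a)^2}{N-1}-\frac{T^2}N.
\end{equation}

It remains to bound the right side of \eqref{eq:Lv} from below by $-\tau|Dv|$ almost everywhere. Where $v=0$ we have $T=0$, and this is clear. Where $v>0$, set $e:=\xi/|\xi|$ if $\xi\neq0$ and $e:=0$ otherwise. Let
\[
b:=\ip\beta e,\qquad S:=\begin{pmatrix}p_r&b\\b&a\end{pmatrix},\qquad z:=\begin{pmatrix}p\\|\xi|\end{pmatrix}.
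\]
By the definition of $A_F$,
\[
\tfrac12s^{-1}\ip{\nabla v}e=p\ip{\beta+\kappa\xi}e+A|\xi|=bp+a|\xi|.
\]
Together with \eqref{eq:v1} this shows $|Sz|\leq\frac12|Dv|$. As $|z|^2=v$, the number $\sigma:=\ip{Sz}z/v$ satisfies $|\sigma|\leq|Dv|/(2\sqrt v)$. In an orthonormal basis containing $z/|z|$, the diagonal entries of $S$ are $\sigma$ and $\tr S-\sigma$. Therefore
\[
p_r^2+2|\beta|^2+a^2\geq p_r^2+2b^2+a^2\geq(\tr S-\sigma)^2.
\]
By the Cauchy--Schwarz inequality, the right side of \eqref{eq:Lv} is thus at least
\[
(\tr S-\sigma)^2+\frac{(T-\tr S)^2}{N-1}-\frac{T^2}N\geq\frac{(T-\sigma)^2-T^2}N\geq-\frac{2|T||\sigma|}N.
\]
Since $|T|\leq N\tau\sqrt v$, this is at least $-\tau|Dv|$.
\end{proof}

The second lemma is a weak maximum principle.

\begin{Lem}\label{lem:max}
Let $w\in\mathcal W$ satisfy $\Op w\geq-2\tau|Dw|$, and set $\omega(r):=\esssup w(r,\cdot)$. Then $\omega\leq\max\{\omega(0),\omega(\Pih)\}$.
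\end{Lem}

\begin{proof}
The function $\omega$ is continuous on $[0,\Pih]$. If the claim fails, there is an interval $J=[r_0,r_1]\subset(0,\Pih)$ with $\max_J\omega>\max\{\omega(r_0),\omega(r_1)\}$. On $J$ we have $w_{rr}+s^{-2}\Delta w\geq-C|Dw|$ for some constant $C>0$. For $\epsilon>0$ the function $\tilde w:=w+\epsilon e^{(C+1)r}$ then satisfies
\begin{equation}\label{eq:strict}
\tilde w_{rr}+s^{-2}\Delta\tilde w\geq-C|D\tilde w|+\epsilon\qquad\text{for }r\in J.
\end{equation}
Set $\tilde\omega(r):=\esssup\tilde w(r,\cdot)$ and $\Omega:=\max_J\tilde\omega$. Fix $\epsilon$ so small that $\Omega>\tilde\omega(r_0),\tilde\omega(r_1)$. Choose $k<\Omega$ with $k>\tilde\omega(r_0),\tilde\omega(r_1)$ and $C^2(\Omega-k)\leq2\epsilon$.

Let $\varphi:=(\tilde w-k)^+$. Test \eqref{eq:strict} with $\varphi(r,\cdot)$, integrate over $J$, and integrate by parts in $r$. There are no boundary terms by the choice of $k$. With integrals taken over $J\times M$,
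\[
\iint|D\varphi|^2\leq\iint\big(C\varphi|D\varphi|-\epsilon\varphi\big)\leq\iint|D\varphi|^2+\iint\Big(\frac{C^2}4\varphi-\epsilon\Big)\varphi.
\]
As $0\leq\varphi\leq\Omega-k$, the last integral is at most $-\frac\epsilon2\iint\varphi$. So $\varphi=0$ almost everywhere. This is impossible, since $\tilde\omega>k$ on an interval.
\end{proof}

\subsection{Proof of Proposition~\ref{pro:main}}

\begin{proof}
Assume first that $\lambda_1>N$. Lemma~\ref{lem:max}, applied to $\pm\Ext f$, gives $\|\Ext f\|_\infty\leq\|f\|_\infty$ for $f\in\Eig$. By Lemma~\ref{lem:approx} the space $\Eig$ is dense in $C(M)$. So $\Ext$ extends to a linear operator $C(M)\to C(H(M))$ of norm one with $\Ext1=1$. By the Riesz representation theorem there are probability measures $\iota(P)$ on $M$ such that
\[
\Ext f(P)=\int_Mf\dd\iota(P)\qquad\text{for }f\in C(M),\ P\in H(M).
\]
For $x\in M$ we have $\iota(x)=\delta_x$. By \eqref{eq:KR} and Lemma~\ref{lem:approx}, $\iota$ is $1$-Lipschitz once we show that $F=\Ext f$ is $L$-Lipschitz for every $L$-Lipschitz $f\in\Eig$.

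By \eqref{eq:bdry} and Lemmas~\ref{lem:key} and \ref{lem:max}, for each $r\in(0,\Pih)$ we have $|DF|\leq L$ almost everywhere on $M$. As $F_r$ is continuous and $\m$ has full support, $|F_r|\leq L$ everywhere. Moreover $|\nabla F|\leq s\,(L^2-F_r^2)^{1/2}$ almost everywhere, and the right side is continuous.

Let $x\neq x'$ be points of $M$ and let $\gamma:[0,\ell]\to M$ be a unit speed shortest path between them. Consider the sector $\Sigma\subseteq H^2$ given in polar coordinates by $r\in[0,\Pih]$ and $t\in[0,\ell]$. The function $G(r,t):=F(r,\gamma(t))$ is continuous on $\Sigma$ and locally Lipschitz in its interior. By Lemma~\ref{lem:approx},
\[
G_r^2+s^{-2}G_t^2\leq L^2\quad\text{almost everywhere.}
\]
Since $\ell\leq\pi$, the interior of $\Sigma$ is convex, so $G$ is $L$-Lipschitz on $\Sigma$. By \eqref{eq:cone}, the distance between $(r,0)$ and $(r',\ell)$ in $\Sigma$ equals the distance between $(r,x)$ and $(r',x')$ in $H(M)$. The case $x=x'$ follows from $|F_r|\leq L$. Hence $F$ is $L$-Lipschitz.

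In the general case let $0<\theta<1$ and $M_\theta:=(M,\theta d,\m)$. This is again an $\RCD(N-1,N)$ space, and by (a) its first eigenvalue is at least $N/\theta^2>N$. So there is a $1$-Lipschitz extension $\iota_\theta:H(M_\theta)\to\PW(M_\theta)$ of $\delta$. The identity $H(M)\to H(M_\theta)$ is $1$-Lipschitz by \eqref{eq:cone}. Thus $\iota_\theta$ is $\theta^{-1}$-Lipschitz as a map $H(M)\to\PW(M)$. Both spaces are compact, so the Arzel\`a--Ascoli theorem gives the required map as a subsequential limit for $\theta\to1$.
\end{proof}

\section{Applications}\label{sec5}

\subsection{Subsets of spheres}
We use two known results. First, an Alexandrov space of curvature $\geq1$ and finite dimension $j\geq2$, with its Hausdorff measure, is an $\RCD(j-1,j)$ space \cite{Pet11,ZZ10,KMS01}.

The second concerns the Lipschitz-free space $\mathcal F(A)$ of a complete metric space $A$. This Banach space is a predual of the space of Lipschitz functions vanishing at a base point, and $\delta$ embeds $A$ isometrically in it. If $x\neq y$ and $d(x,z)+d(z,y)>d(x,y)$ for all $z\in A\setminus\{x,y\}$, then $(\delta_y-\delta_x)/d(x,y)$ is an extreme point of its unit ball \cite[Theorem 1.1]{AP20}.

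\begin{proof}[Proof of Theorem~\ref{thm:subsets}]
The implication $1\Rightarrow2$ is trivial.

$3\Rightarrow1$: If $A$ is a proper subarc of a great circle, first extend the map over the complementary arc by a constant speed shortest path. This does not increase the Lipschitz constant. So we may assume that $A$ is a great circle or a convex set of dimension at least $2$. In the latter case $A$ is an Alexandrov space of curvature $\geq1$. By Theorem~\ref{thm:sphere} or \ref{thm:main} it suffices to find a $1$-Lipschitz map $S^k\to H(A)$ fixing $A$.

We use a cone construction as in \cite{LP21}. Let $\Pi$ be the nearest point projection of $\R^{k+1}$ onto the closed convex cone $\R_{\geq0}A$. It satisfies $\ip{\Pi x}{x-\Pi x}=0$ and
\[
|\Pi x-\Pi y|^2+|(x-\Pi x)-(y-\Pi y)|^2\leq|x-y|^2.
\]
Hence $x\mapsto(\Pi x,|x-\Pi x|)$ maps $S^k$ to $S^{k+1}$ and does not increase Euclidean distances. So it does not increase angular distances either. It fixes $A$ and takes values in $\{(a\sin r,\cos r):a\in A,\ r\in[0,\Pih]\}$, which is isometric to $H(A)$.

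$2\Rightarrow3$: Let $f:S^k\to\mathcal F(A)$ be a $1$-Lipschitz extension of $\delta$. Call a unit speed arc $\gamma:[0,\ell]\to S^k$ of a great circle $C$, with $0<\ell<\pi$, a \emph{gap} if it meets $A$ exactly in its endpoints $x=\gamma(0)$ and $y=\gamma(\ell)$. For a gap, $(\delta_y-\delta_x)/\ell$ is an extreme point. This forces $f(\gamma(t))=(1-\frac t\ell)\delta_x+\frac t\ell\delta_y$. Let $z\in A$ and $\psi(t):=d(z,\gamma(t))$. Pairing $f(\gamma(t))-\delta_z$ with the function $d(z,\cdot)$ gives
\begin{equation}\label{eq:gap}
\psi(t)\geq\big(1-\tfrac t\ell\big)\psi(0)+\tfrac t\ell\psi(\ell).
\end{equation}
If $z\notin C$, then $\cos\psi(t)=\rho\cos(t-t_0)$ for some $t_0$ and some $0\leq\rho<1$. Therefore
\begin{equation}\label{eq:clairaut}
(1-\psi'^2)\sin^2\psi=1-\rho^2>0,\qquad\psi''=(1-\psi'^2)\cot\psi.
\end{equation}
We draw two conclusions.

(i) \emph{If $U$ is an open ball of radius $\frac\pi4$, then $A\cap U$ is convex or lies in a great circle.} Indeed, if it is not convex, then $U$ contains a gap. For $z\in(A\cap U)\setminus C$ we would have $\psi<\Pih$. Then $\psi$ is strictly convex by \eqref{eq:clairaut}, contradicting \eqref{eq:gap}.

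(ii) \emph{For every gap, a neighborhood of $x$ in $A$ lies in $C$.} Indeed, suppose that $z\in A\setminus C$ and $\epsilon:=d(z,x)<\frac12\min\{\ell,\pi-\ell\}$. Then $\psi(\ell)>\epsilon=\psi(0)$ and $\psi<\pi-\epsilon$. By \eqref{eq:gap},
\[
\psi'(0)\geq\frac{\psi(\ell)-\psi(0)}\ell>0.
\]
As long as $\psi'$ stays positive we have $\epsilon<\psi<\pi-\epsilon$, and then $\psi'>\psi'(0)$ by the first identity in \eqref{eq:clairaut}. So $\psi'>\psi'(0)$ on all of $(0,\ell]$. This contradicts the displayed inequality.

Now suppose that $A$ is not convex. Then there is a gap, lying on some great circle $C$. Let $A_0$ be the set of points of $A$ having a neighborhood in $A$ which lies in $C$. This set is open in $A$, and it is nonempty by (ii). Let $a\in A_0$ and let $U$ be the open ball of radius $\frac\pi4$ about $a$. If $A\cap U$ lies in a great circle, this circle is $C$, because $a$ is not isolated in $A$. If $A\cap U$ is convex, then the arcs from $a$ to its other points begin in $C$, and so lie in $C$. By (i) we get $A\cap U\subseteq C$, hence $A\cap U\subseteq A_0$. So $A_0$ is also closed, and $A=A_0\subseteq C$.
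\end{proof}

\subsection{Lipschitz connectedness \& filling volumes}
Define $\phi:B^{n+1}\to H(S^n)$ by $\phi(tx):=(\Pih t,x)$ for $x\in S^n$ and $t\in[0,1]$.

\begin{proof}[Proof of Corollary~\ref{cor:connected}]
Maps on $S^0$ extend along shortest paths, so let $n\geq1$. The map $\phi$ stretches radial directions by $\Pih$ and tangential directions by $t^{-1}\sin(\Pih t)\leq\Pih$. So it is $\Pih$-Lipschitz. A map on $S^n$ which is $L$-Lipschitz for the Euclidean distance is $L$-Lipschitz for the angular one. Composing the extension from Theorem~\ref{thm:sphere} with $\phi$ gives both upper bounds. For optimality, note that the angular distance from $x\in S^n$ is a $1$-Lipschitz function which takes the values $0$ and $\pi$ at two points at Euclidean distance $2$.
\end{proof}

Recall from \cite[Section 4.1]{Cre20} that a \emph{volume functional} has the form $\mathcal V(f)=\int\mathbf J(\mathrm{md}_pf)\dd p$. Here $\mathrm{md}_pf$ is the metric differential, and $\mathbf J$ is a monotone function on seminorms which agrees with the usual Jacobian on Euclidean norms.

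\begin{proof}[Proof of Corollary~\ref{cor:volume}]
Let $M=(S^n,g)$ and let $F:H(M)\to X$ be the $1$-Lipschitz extension from Theorem~\ref{thm:main}. The map $\phi$ is Lipschitz also as a map to $H(M)$. Away from the tip, $H(M)$ carries the Riemannian metric $\mathrm dr^2+\sin^2r\,g$ and $\phi$ is a diffeomorphism. So $f:=F\circ\phi$ satisfies
\[
\mathcal V(f)\leq\mathcal V(\phi)=\vol(M)\int_0^{\pi/2}\sin^nr\dd r=\frac{\vol(H^{n+1})}{\vol(S^n)}\vol(M).\qedhere
\]
\end{proof}

\end{document}
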